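# Local times and marked empirical processes for non-stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n$ be a unit root process with stationary ergodic errors and order of magnitude $a_n$. We find the limits of $\sum g(X_{i-1}/b_n)Y_i$, and of the associated marked empirical process, when $g$ is integrable and $b_n=o(a_n)$. The case $b_n=1$ is included. The limits involve a local time, but no local limit theorem and no linear or Markov structure is required. For short-memory errors the Maxwell–Woodroofe condition suffices, so every square-integrable stationary ergodic martingale difference sequence obeys a Darling–Kac law. For long-memory or heavy-tailed errors, the main requirement is a bound on the characteristic function of $X_n/a_n$ at frequencies up to a power of $\log n$. A counterexample shows that too small a power does not suffice. In both settings the self-normalized marked empirical process tends to a Brownian bridge.

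## 1. Introduction

Let the data follow the first-order autoregression
$$X_i=\beta X_{i-1}+\varepsilon_i,\qquad X_0=0,\tag{1.1}$$
with $\beta=1$ and stationary ergodic errors having distribution function $F$. Chan and Zhang [9], building on the test of Stute, Xu and Zhu [25], traced both quantile inference and goodness-of-fit testing for this model to the marked empirical process
$$\sum_{i=1}^n g(X_{i-1})\,[I(\varepsilon_i\le x)-F(x)].\tag{1.2}$$
They then replaced the weight by $g(X_{i-1}/a_n)$, where $a_n$ is the order of magnitude of $X_n$, and obtained stochastic integrals as limits. Our first question is what happens when the weight is not rescaled. For integrable $g$, the sum is carried by the visits of $X_i$ to bounded sets. These visits form a vanishing fraction of the sample, and an invariance principle does not control them.

The same obstacle is central to nonlinear and nonparametric cointegration, our second motivation. Estimators there are built from the sums
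$$\Gamma_n(g,Y,b;t)=\frac{a_n}{nb}\sum_{i=1}^{[nt]}g(X_{i-1}/b)\,Y_i,\tag{1.3}$$
with stationary marks $Y_i$ and a bandwidth $b=o(a_n)$. One needs (1.3) to converge to a multiple of a local time.

Darling and Kac [10] found the limit laws of occupation times for Markov processes. Karlsen, Myklebust and Tjøstheim [16] based a regression theory on null recurrent chains, and Mijatović and Uribe Bravo [20] treated regenerative processes. Park and Phillips [21], Jeganathan [15] and Duffy [12] treated linear errors with i.i.d. innovations. Wang and Phillips [28] gave a general criterion that assumes bounds on conditional densities of the increments of $X_n/a_n$. The martingale theory of Wang [26, 27] is applied to regressors of these kinds. Bromberg and Kosloff [8] and Bromberg [7] covered finite Markov chains and systems with a quasi-compact transfer operator. Some of these works give more than we do in their own settings, such as uniformity in space. All of them use a regenerative structure or information of local limit type. We know of no earlier result that covers even general martingale difference errors.

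Throughout, $T$ is an invertible ergodic measure-preserving transformation of $(\Omega,\mathcal F,P)$. The $\sigma$-fields $\mathcal F_i=T^{-i}\mathcal F_0$ increase and generate $\mathcal F$. For a random variable $Y$ we write $Y_i=Y\circ T^i$, and $\varepsilon$ is $\mathcal F_0$-measurable. Put
$$w(y)=\frac1{\pi(1+y^2)},\qquad f_b(y)=b^{-1}f(y/b),\qquad Z_n(t)=X_{[nt]}/a_n .$$
Let $\mathcal G$ be the class of functions $g$ for which $g/w$ is bounded and uniformly continuous. It contains all continuous functions with compact support. The limit of $Z_n$ is denoted by $Z$, and its local time at zero by
$$L(t)=\lim_{\delta\to0}\int_0^t w_\delta(Z(s))\,ds\quad\text{(in probability)}.$$
The existence of $L$ is part of our conclusions. The symbol $\xrightarrow{st}$ means convergence of finite-dimensional distributions jointly with any fixed random variable on $\Omega$. In such limits $Z$, a standard normal variable $\mathcal N$ and a Brownian bridge $\mathbb B$ are independent of each other and of $\mathcal F$.

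We show that (1.3) converges to a multiple of $L$ under conditions at the level of the central limit theorem, and we derive the limit of the marked empirical process. The proofs never estimate the probability of a single visit. Instead, the starting point ranges over the line with Lebesgue measure. The resulting $L^1$ norm of an occupation sum is subadditive in time, so each spatial scale can be examined over a time window of its own. Stationarity turns a statement about most starting points into one about the point zero. Hopf's ratio theorem then passes from large bandwidths to fixed ones.

Section 2 treats short-memory errors. Section 3 treats long memory and heavy tails and contains the counterexample. Section 4 gives the proofs.

## 2. Short-memory error processes

In this section $a_n=\sqrt n$, and we assume the following.

**(A1)** $E\varepsilon^2<\infty$ and $\sum_{j\ge0}\delta_j<\infty$, where $\delta_j=2^{-j/2}\|E(X_{2^j}\mid\mathcal F_0)\|_2$.

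**(A2)** $\sigma^2:=\lim_n EX_n^2/n>0$.

Condition (A1) is equivalent to the condition $\sum n^{-3/2}\|E(X_n\mid\mathcal F_0)\|_2<\infty$ of Maxwell and Woodroofe [17]. Peligrad and Utev [22, Theorem 1.1 and Lemma 2.7] proved this equivalence. They also showed that under (A1) the limit $\sigma^2$ exists, $E\max_{k\le n}X_k^2\le Cn$, and $Z_n$ converges weakly to $Z=\sigma W$, where $W$ is a standard Brownian motion.

Define
$$\tau(x,\omega)=(x+\varepsilon_1(\omega),T\omega)\qquad\text{on }\mathbb R\times\Omega .$$
This map preserves the product $\mu$ of Lebesgue measure and $P$. The next two conditions are used only where they are named.

**(E)** $\tau$ is ergodic.

**(D)** Given $\mathcal F_0$, the error $\varepsilon_1$ has a continuous density $f$, and $E\int\sup_{|z|\le1}f(y+z)\,dy<\infty$.

**Theorem 2.1.** *Assume (A1) and (A2). Let $g\in\mathcal G$ and $E|Y|<\infty$. Then $L(1)>0$ a.s., and*
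$$\big(Z_n(t),\,\Gamma_n(g,Y,b_n;t)\big)_{t>0}\xrightarrow{st}\big(Z(t),\,\Lambda(g,Y)L(t)\big)_{t>0}$$
*in each of the following cases.*

*(a) $b_n\to\infty$ and $b_n=o(a_n)$. Here $\Lambda(g,Y)=EY\int g$.*

*(b) $b_n=1$. Here $\Lambda(g,Y)$ is a finite random variable on $\Omega$, linear in $g$ and in $Y$. If $g\ge0$ and $g(0)>0$, then $\Lambda(g,1)>0$ a.s. Under (E), $\Lambda(g,Y)=EY\int g$.*

*(c) $b_n\to0$, $nb_n/a_n\to\infty$, (E) and (D) hold, $g$ has compact support and $Y$ is constant. Here $\Lambda(g,Y)=Y\int g$.*

For the marked empirical process, let $U_i$ be $\mathcal F_i$-measurable, uniform on $(0,1)$ and independent of $\mathcal F_{i-1}$. The main example is $U_i=F_i(\varepsilon_i)$, where $F_i$ is the conditional distribution function of $\varepsilon_i$ given $\mathcal F_{i-1}$, assumed continuous (compare Bai [2]). Set
$$\alpha_n(x)=\sum_{i=1}^n g(X_{i-1}/b_n)\,[I(U_i\le x)-x],\qquad r_n=\Big(\frac{a_n}{nb_n}\Big)^{1/2}.$$
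For i.i.d. errors and $b_n=1$, the process $\alpha_n(F(x))$ is (1.2).

**Theorem 2.2.** *Assume (A1) and (A2), and let $g$ be continuous with compact support. In each case of Theorem 2.1 the following limits hold, jointly with the limit stated there.*

*(i) Let $\zeta\in L^2$ be $\mathcal F_0$-measurable with $E(\zeta_1\mid\mathcal F_0)=0$, and put $v_i=E(\zeta_i^2\mid\mathcal F_{i-1})$. In case (c), suppose that $\zeta_1$ is independent of $\mathcal F_0$. Then*
$$r_n\sum_{i=1}^n g(X_{i-1}/b_n)\zeta_i\xrightarrow{st}\big(\Lambda(g^2,v)L(1)\big)^{1/2}\mathcal N .$$

*(ii) $r_n\alpha_n\xrightarrow{st}(\Lambda(g^2,1)L(1))^{1/2}\,\mathbb B$, and the convergence also holds weakly in $D[0,1]$.*

The marks may depend on the errors in any way compatible with these assumptions. In practice $U_i$ is replaced by an estimate $\hat U_i$. Let $\hat\alpha_n$ be the resulting residual process.

**Corollary 2.1.** *In Theorem 2.2(ii), suppose that $g\ge0$, $g(0)>0$ and $\max_{i\le n}|\hat U_i-U_i|=o_p(r_n)$. Then*
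$$\frac{\sup_x|\hat\alpha_n(x)|}{\big(\sum_{i=1}^n g^2(X_{i-1}/b_n)\big)^{1/2}}\xrightarrow{\mathcal L}\sup_x|\mathbb B(x)| .$$

For $b_n=1$ this distribution-free limit needs neither (E) nor (D). The next result is a way to check (E). It adapts Schmidt's method of essential values [24].

**Theorem 2.3.** *Assume (A1) and (A2). Let $T$ be the shift of an i.i.d. sequence $(\eta_i)$, with $\mathcal F_i=\sigma(\eta_j,j\le i)$. Suppose that for every $h\ge0$ there are a compact set $K\subset\mathbb R\setminus h\mathbb Z$ and $c>0$ with the following property. For every $k$, there are $n>k$ and a sequence $\eta^*$, coupled with $\eta$ and having the same law, such that*
$$\eta_i^*=\eta_i\ \text{ for } i\le0\text{ and for } n-k\le i\le n,\qquad P(X_n-X_n^*\in K)\ge c .$$
*Here $X_n^*$ is computed from $\eta^*$. Then (E) holds.*

**Remark 2.1.** Condition (A1) is already sharp for the invariance principle. If any factor tending to zero is inserted in the Maxwell–Woodroofe series, $X_n/\sqrt n$ may fail to be tight [22, Theorem 1.2]. The factor $\Lambda$ records the arithmetic of the errors. For the simple random walk, $\Lambda(g,1)=\sum_{k\in\mathbb Z}g(k)$.

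**Remark 2.2.** For $b_n=1$ we have $r_n=n^{-1/4}$. If $n(\hat\beta-1)=O_p(1)$, estimating $\beta$ perturbs the errors by only $O_p(n^{-1/2})$. Corollary 2.1 thus contrasts with [9, Theorem 2.3], where estimating $\beta$ changes the limit.

**Remark 2.3.** Theorem 2.2 centres the marks by their conditional law. For dependent errors centred by $F$, Theorem 2.1 shows under (E) that (1.2) is $o_p(n/a_n)$ for each $x$. We do not determine its exact order.

**Example 2.1.** Every nonzero square-integrable stationary ergodic martingale difference sequence satisfies (A1) and (A2). Hence
$$n^{-1/2}\sum_{i=1}^n g(X_{i-1})\xrightarrow{\mathcal L}\Lambda(g,1)\,|\mathcal N|/\sigma .$$
This includes the finite-variance GARCH(1,1) process
$$e_i=\sigma_i\eta_i,\qquad \sigma_i^2=\gamma_0+\gamma_1\sigma_{i-1}^2+\gamma_2e_{i-1}^2,\qquad\gamma_0,\gamma_1,\gamma_2>0.\tag{2.1}$$
Take $\varepsilon_i=e_i$. If $\eta_1$ is symmetric with a density, changing its sign gives $X_n-X_n^*=2e_1$, so (E) holds. If $\eta_1$ is Gaussian, (D) holds too, because $\sigma_1^2\ge\gamma_0$.

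**Example 2.2.** Let $\varepsilon_i$ be a centred square-integrable function of $(\eta_i,\eta_{i-1},\dots)$, as in [9]. Put $\theta_j=\|E(\varepsilon_j\mid\mathcal F_0)-E(\varepsilon_j\mid\mathcal F_{-1})\|_2$. Orthogonality gives
$$\|E(X_n\mid\mathcal F_0)\|_2\le\sum_{j\ge1}\theta_j\min(j,n)^{1/2}.$$
So (A1) holds if $\sum_j\theta_j\log(j+1)<\infty$. Now replace $\eta_1$ by an independent copy. If $X_n-X_n^*$ converges in probability to a variable that is not confined to any set $h\mathbb Z$, then the coupling condition of Theorem 2.3 holds.

## 3. Long-memory and heavy-tailed error processes

We now impose no dependence condition on the errors. The assumptions concern only the laws of the partial sums.

**(B1)** The positive sequence $a_n$ is increasing and regularly varying with index $H\in(0,1)$, and the finite-dimensional distributions of $Z_n$ converge to those of a process $Z$.

**(B2)** $\sup_nE|X_n/a_n|^p<\infty$ for some $p>0$.

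**(B3)** For some $\kappa\in(1,1/H)$ and some $A>(2+1/p)/(\kappa-1)$,
$$|E\exp(\mathrm iuX_n/a_n)|\le C|u|^{-\kappa}\qquad\text{for }1\le|u|\le(\log n)^A.\tag{3.1}$$

**Theorem 3.1.** *Theorems 2.1–2.3 and Corollary 2.1 remain true when (A1) and (A2) are replaced by (B1)–(B3).*

A local limit theorem concerns frequencies $u$ up to order $a_n$, whereas (3.1) stops at a power of $\log n$. The next result verifies it for filtered mixing sequences.

**Theorem 3.2.** *Let $(e_i)$ be stationary with strong mixing coefficients $\alpha_{\rm mix}(k)=O(k^{-\nu})$ for some $\nu>0$. Let $d_n$ be increasing and regularly varying with index in $(0,1)$. Suppose that $(e_1+\dots+e_n)/d_n$ is bounded in $L^1$ and has a nondegenerate limit law. Let $\varepsilon_i=\sum_{j\ge0}c_je_{i-j}$, the series converging in probability. Suppose that $\bar c_n=c_0+\dots+c_n$ is eventually positive and regularly varying, and that $c_n=O(\bar c_n/n)$. If $a_n\asymp\bar c_nd_n$, then (3.1) holds for all $\kappa$ and $A$.*

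**Remark 3.1.** Any polynomial Berry–Esseen rate is also enough, provided that (B2) holds and $|Ee^{\mathrm iuZ(1)}|=O(|u|^{-\kappa})$. Indeed, let $\Delta_n$ be the Kolmogorov distance between $Z_n(1)$ and $Z(1)$. Integration by parts on $[-M,M]$ bounds the difference of their characteristic functions by $C(|u|M\Delta_n+M^{-p})$ for $|u|,M\ge1$. Take $M=\Delta_n^{-1/2}$.

**Example 3.1.** Let $\varepsilon_i=e_i$ be the stationary process (2.1) with Gaussian $\eta_i$ and tail index $\alpha\in(1,2)$. It is geometrically mixing [14], and $n^{-1/\alpha}X_n$ has a symmetric stable limit [3]. Mixing makes the increments asymptotically independent, so (B1) holds with a stable Lévy process $Z$. By symmetry, truncation at $n^{1/\alpha}$ preserves the martingale property, and this gives $E|X_n|\le Cn^{1/\alpha}$. Theorem 3.2 gives (B3). Conditions (E) and (D) hold as in Example 2.1.

**Example 3.2.** Let $e_i$ be as in (2.1), with Gaussian $\eta_i$ and finite variance. Let $\varepsilon_i=\sum_jc_je_{i-j}$, where $c_0\ne0$, $c_j\sim j^{-\theta}$ and $1/2<\theta<1$. By [11, Theorem 3.1], (B1) and (B2) hold with $a_n=n^{3/2-\theta}$ and a fractional Brownian motion $Z$. Theorem 3.2 gives (B3), and (D) holds as before.

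For (E), take a compact interval $J\subset(0,\infty)\setminus h\mathbb Z$. Change the sign of $\eta_j$ at the first $j\in[1,n/2]$ with $2\bar c_{n-j}|e_j|\in J$. This preserves the law of $\eta$, because the choice of $j$ depends only on absolute values. The conditional probabilities of these events sum to at least $c\,\bar c_n^{-1}\sum_{j\le n/2}\sigma_j^{-1}$, which tends to infinity. So such a $j$ exists with probability tending to one, and then $|X_n-X_n^*|\in J$.

**Example 3.3 (an invariance principle is not enough).** Let $\xi_k$, $k\in\mathbb Z$, be i.i.d. 1-stable variables with
$$Ee^{\mathrm iv\xi_0}=\exp(-\pi|v|/2-\mathrm iv\log|v|).$$
Put $\varphi(0)=0$ and $\varphi(k)-\varphi(k-1)=\xi_k$. Let $X_n=\varphi(S_n)$, where $S_n$ is an independent simple random walk. Related walks are studied in [5]. The increments of $X_n$ are stationary and ergodic [19].

The variable $\varphi(k)$ has the law of $k\xi_0+k\log|k|$. Hence (B1) holds with $a_n=\frac12\sqrt n\log(n+1)$ and $Z=W$, and (B2) holds for every $p<1$.

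For $v=u/a_n$, put $\theta=-v\log|v|$ and $s=\pi|v|/2$. Then
$$Ee^{\mathrm ivX_n}=Ee^{\mathrm i\theta S_n-s|S_n|}=\int\cos^n(\theta+y)\,w_s(y)\,dy .$$
If $1\le|u|\le(\log n)^A$, then $|\theta|\asymp|u|/\sqrt n$ and $s\asymp|\theta|/\log n$. The range $|y|\le|\theta|/2$ contributes at most $e^{-cu^2}$. Elsewhere, use $w_s(y)\le s/y^2$ and the fact that $|\cos|^n$ has integral $O(n^{-1/2})$ over each period. This part contributes at most $Cs/(\theta^2\sqrt n)\le C/(|u|\log n)$. Thus (3.1) holds with $A=1/(\kappa-1)$.

However, $X_i=0$ whenever $S_i=0$, and the number of such $i\le n$ is of order $\sqrt n$. Therefore $\Gamma_n(w,1,1;1)\to\infty$ in probability. So (B3) cannot be dropped, and its exponent is correct up to the factor $2+1/p$. We do not know the exact critical exponent.

## 4. Proofs

For a function $\Phi$ on $\mathbb R\times\Omega$, put
$$\Sigma_n\Phi(x,\omega)=\sum_{i=0}^{n-1}\Phi\circ\tau^i(x,\omega)=\sum_{i=0}^{n-1}\Phi(x+X_i,T^i\omega),\qquad N_n(\Phi)=\frac1n\|\Sigma_n\Phi\|_{L^1(\mu)} .$$
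Functions on $\mathbb R$ or on $\Omega$ are regarded as functions on the product. Since $\tau$ preserves $\mu$, $N_n$ is a seminorm bounded by $\|\cdot\|_1$, and $nN_n(\Phi)$ is subadditive in $n$. Hence, for $m\le n$,
$$N_n(\Phi)\le N_m(\Phi)+\frac mn\|\Phi\|_1,\qquad N_n(\Phi)\le\max_{m\le l<2m}N_l(\Phi).\tag{4.1}$$
Also $N_n(f*\tilde f)\le\|f\|_1N_n(\tilde f)$ for $f,\tilde f\in L^1(\mathbb R)$.

The *intermediate limit* is the limit in which $b,B\to\infty$ while $b/a_n$ and $B/a_n$ tend to zero. A quantity tends to zero along all such sequences if and only if, for each $\epsilon>0$, there is $\delta>0$ such that its modulus is at most $\epsilon$ whenever $1/\delta\le b,B\le\delta a_n$. The key property is the following.

**(R)** If $f,\tilde f\in L^1(\mathbb R)$ and $\int f=\int\tilde f$, then $N_n(f_b-\tilde f_B)\to0$ in the intermediate limit.

**Lemma 4.1.** *All limits below are intermediate limits.*

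*(a) Let $K\in L^1(\mathbb R)$ with $\int K=1$. If $N_n(K_b-K_B)\to0$ when $b\le B$ are powers of two, then (R) holds.*

*(b) If $f\in L^1(\mathbb R)$, $E|Y|<\infty$ and $EY=0$, then $N_n(f_bY)\to0$.*

*Proof.* (a) Choose powers of two $b'\to\infty$ and $B'=o(a_n)$ such that $b'=o(b\wedge B)$ and $b\vee B=o(B')$. Write
$$f_b-\Big(\int f\Big)K_{B'}=(f_b-f_b*K_{b'})+f_b*(K_{b'}-K_{B'})+\Big(f_b*K_{B'}-\Big(\int f\Big)K_{B'}\Big).$$
The first and third terms tend to zero in $L^1(\mathbb R)$. The second has seminorm at most $\|f\|_1N_n(K_{b'}-K_{B'})$. Subtract the same expansion for $\tilde f_B$.

(b) For fixed $m$,
$$N_m(f_bY)\le\|f\|_1\,E\Big|\frac1m\sum_{i<m}Y_i\Big|+\frac1m\sum_{i<m}E\big[\,|Y_i|\,\|f(\cdot+X_i/b)-f\|_1\big].$$
The last term tends to zero as $b\to\infty$. Apply (4.1), and then let $m\to\infty$ using the ergodic theorem. ∎

The next proof combines a discrete Tanaka formula with the dyadic decomposition of Peligrad, Utev and Wu [23].

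**Lemma 4.2.** *Conditions (A1) and (A2) imply (R).*

*Proof.* Let $K$ be an even $C^1$ probability density supported in $[-1,1]$. Put $\psi=K_b-K_B$ with $b\le B$. We show that $N_n(\psi)\to0$. By (4.1) we may replace $n$ by a power of two $n'=o(n)$ with $B=o(\sqrt{n'})$. So assume $n=2^J$.

Let $G(x)=\int_{-\infty}^x\psi$ and $\bar G(x)=\int_{-\infty}^xG$. Since $G$ is odd, both functions vanish outside $[-B,B]$. Moreover,
$$\|G\|_2^2\le2B,\qquad\|\bar G\|_1\le2B^2,\qquad\|G(\cdot+z)-G\|_1\le2|z|.$$

Fix $m=2^{j_0}$ and define
$$\Psi(x,\omega)=\bar G(x+X_m)-\bar G(x)-G(x)X_m=X_m^2\int_0^1(1-s)\,\psi(x+sX_m)\,ds .$$
We have $\|\Psi-\frac12X_m^2\psi\|_1\le CE[X_m^2\min(1,|X_m|/b)]\to0$. Lemma 4.1(b) then gives $N_n(\Psi-\frac12(EX_m^2)\psi)\to0$.

The sum $\Sigma_n\Psi$ consists of $m$ shifts of
$$\sum_{l<n/m}\Psi\circ\tau^{lm}=\bar G(x+X_n)-\bar G(x)-I,\qquad I=\sum_{l<n/m}G(x+X_{lm})(X_{(l+1)m}-X_{lm}).$$
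Since $B^2=o(n)$, it follows that
$$\frac{EX_m^2}{2m}\,N_n(\psi)\le\frac{\|I\|_1}{n}+o(1).\tag{4.2}$$

Write $G_s=G(x+X_s)$ and $E_s=E(\cdot\mid\mathcal F_s)$. Let
$$I_j=\sum_sG_s\,E_s(X_{s+2^j}-X_s),$$
where $s$ runs over the multiples of $2^j$ in $[0,n)$. Then $I_j-I_{j+1}=D_j+M_j$, with
$$D_j=\sum(G_u-G_s)\,E_u(X_t-X_u),\qquad M_j=\sum G_s\,(E_u-E_s)(X_t-X_u).$$
In these two sums $s$ runs over the multiples of $2^{j+1}$ in $[0,n)$, and $u=s+2^j$, $t=s+2^{j+1}$.

Integrating first in $x$, we get
$$\|D_j\|_1\le n2^{-j}\,\|X_{2^j}\|_2\,\|E_0X_{2^j}\|_2\le Cn\delta_j .$$
For each $x$, both $M_j$ and $I-I_{j_0}$ are sums of martingale differences. Hence, in $L^2(\mu)$,
$$\|M_j\|_2\le C\sqrt{Bn}\,\delta_j,\qquad\|I-I_{j_0}\|_2\le C\sqrt{Bn},\qquad\|I_J\|_2\le C\sqrt{Bn}\,\delta_J .$$
Thus $M:=I-\sum_{j_0\le j<J}D_j$ satisfies $\|M\|_2\le C\sqrt{Bn}$. It vanishes unless $|x|\le B+\max_{k\le n}|X_k|$, and this set has $\mu$-measure at most $C\sqrt n$. By Cauchy–Schwarz, $\|M\|_1\le Cn(B/\sqrt n)^{1/2}=o(n)$.

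Now (4.2) gives
$$\limsup N_n(\psi)\le C\,\frac m{EX_m^2}\sum_{j\ge j_0}\delta_j .$$
Let $j_0\to\infty$ and apply Lemma 4.1(a). ∎

The use of Plancherel's identity in the next proof goes back to Berman [4]. Here it is applied to one scale at a time, over a short time window.

**Lemma 4.3.** *Conditions (B1)–(B3) imply (R).*

*Proof.* Put $\gamma=(\kappa-1)/(2+1/p)$, and choose $A'<A$ with $A'\gamma>1$. Let $K$ be a Schwartz function whose Fourier transform equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\psi=K-K_2$. Then $\hat\psi$ is supported in $1/2\le|u|\le2$.

Let $b$ be large. Suppose that $R=a_m/b$ lies in $[1,C_0(\log b)^{A'}]$, where $C_0$ is any fixed constant. For $1\le k\le m$ and $1/(2b)\le|u|\le2/b$,
$$|Ee^{\mathrm iuX_k}|\le C(b/a_k)^\kappa .$$
This is trivial if $a_k\le2b$. Otherwise $k\ge b$ and $1\le|u|a_k\le2R\le(\log k)^A$, so (3.1) applies.

Since $\kappa H<1$, Karamata's theorem gives $\sum_{k\le m}a_k^{-\kappa}\le Cma_m^{-\kappa}$. By Plancherel's identity and stationarity,
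$$\|\Sigma_m\psi_b\|_{L^2(\mu)}^2=\frac1{2\pi}\int|\hat\psi(bu)|^2\,E\Big|\sum_{j<m}e^{\mathrm iuX_j}\Big|^2du\le Cm^2b^{-1}R^{-\kappa}.$$

Let $M\ge1$. By Cauchy–Schwarz, the region $|x|\le2Ma_m$ contributes at most $CM^{1/2}R^{(1-\kappa)/2}$ to $N_m(\psi_b)$. Its complement contributes at most
$$\|\psi\|_1\max_{j<m}P(|X_j|>Ma_m)+\int_{|y|>MR}|\psi|\le CM^{-p}.$$
Taking $M=R^{(\kappa-1)/(2p+1)}$ gives
$$N_m(\psi_b)\le CR^{-\gamma}.\tag{4.3}$$

Let $m_b$ be the least $m$ with $a_m\ge b(\log b)^{A'}$. If $n\ge m_b$, apply the second inequality in (4.1), with (4.3) for $m_b\le m<2m_b$. If $n<m_b$ and $b\le a_n$, apply (4.3) with $m=n$. In both cases,
$$N_n(\psi_b)\le C(\log b)^{-A'\gamma}+C(b/a_n)^\gamma .$$
Since $\psi_b=K_b-K_{2b}$, summing over powers of two between $b$ and $B$ yields
$$N_n(K_b-K_B)\le C(\log b)^{1-A'\gamma}+C(B/a_n)^\gamma\to0 .$$
Apply Lemma 4.1(a). ∎

Until the proof of Theorem 3.2, we use only (B1), (B2), (R) and $P(Z(1)=0)=0$. These hold in Section 2. They also hold under (B1)–(B3), since (3.1) makes the characteristic function of $Z(1)$ integrable. The following arguments therefore prove Theorem 3.1 together with the results of Section 2.

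**Lemma 4.4.** *Let $s\to\infty$ with $s=o(a_n)$. Let $\pi$ be the law of $(x,\omega)$ when $x$ is uniform on $[-s,s]$ and independent of $\omega$. If $\Phi=\Phi^{(n)}$ is bounded in $L^1(\mu)$ and $N_n(\Phi)\to0$, then $(a_n/n)\Sigma_n\Phi\to0$ in $\pi$-probability.*

*Proof.* Let $K=\frac12I_{[-1,1]}$, so that $d\pi=K_s\,d\mu$. Fix $\epsilon>0$ and $h\in(0,1)$. Put $m=[hn]$ and
$$\mathcal D=\big\{|\Sigma_n\Phi|+\Sigma_m|\Phi|+(\Sigma_m|\Phi|)\circ\tau^n>\epsilon n/a_n\big\}.$$
Markov's inequality gives $\mu(\mathcal D)\le\epsilon^{-1}a_n\big(N_n(\Phi)+2h\|\Phi\|_1\big)$.

For $j<m$,
$$(\Sigma_n\Phi)\circ\tau^j=\Sigma_n\Phi-\Sigma_j\Phi+(\Sigma_j\Phi)\circ\tau^n .$$
So the set $\{|\Sigma_n\Phi|\circ\tau^j>\epsilon n/a_n\}$ lies in $\mathcal D$. Use the invariance of $\mu$ and average over $j<m$. For any $\delta>0$ this gives
$$\pi\big(|\Sigma_n\Phi|>\epsilon n/a_n\big)\le\frac1m\int_{\mathcal D}\Sigma_mK_s\,d\mu\le N_m(K_s-K_{\delta a_m})+\frac{\mu(\mathcal D)}{2\delta a_m}.$$
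By (R), the upper limit of the first term can be made arbitrarily small by choosing $\delta$ independently of $h$. The upper limit of the second term is at most $Ch^{1-H}/(\epsilon\delta)$. Let $h\to0$, and then $\delta\to0$. ∎

Since $|w'|\le w$, every $g\in\mathcal G$ has an increasing modulus $\varpi_g$, with $\varpi_g(0+)=0$, such that
$$w(y+z)\le e^{|z|}w(y),\qquad|g(y+z)-g(y)|\le\varpi_g(|z|)\,w(y).\tag{4.4}$$
Put $\lambda_n(t)=\Gamma_n(w,1,\sqrt{a_n};t)$.

**Lemma 4.5.** *(a) For $g\in\mathcal G$ and $E|Y|<\infty$, in the intermediate limit,*
$$\Gamma_n(g,Y,b;t)-EY\Big(\int g\Big)\Gamma_n(w,1,B;t)\to0\quad\text{in probability}.$$

*(b) The local time $L$ exists, and $(Z_n,\lambda_n)\xrightarrow{st}(Z,L)$. If $j=o(n)$, composition with $T^j$ changes $Z_n(t)$ and $\lambda_n(t)$ by $o_p(1)$.*

*(c) $L(1)>0$ a.s.*

*Proof.* (a) By regular variation we may take $t=1$. Let $\Phi=g_bY_1-EY(\int g)w_B$. The difference in question is $(a_n/n)\Sigma_n\Phi(0,\omega)$. Property (R) and Lemma 4.1(b) give $N_n(\Phi)\to0$.

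Choose $s\to\infty$ with $s=o(b\wedge B)$. By (4.4), for $|x|\le s$,
$$|\Sigma_n\Phi(x,\omega)-\Sigma_n\Phi(0,\omega)|\le\Sigma_n\Phi'(x,\omega),\qquad\Phi'=\varpi_g(s/b)\,w_b|Y_1|+C\varpi_w(s/B)\,w_B .$$
Here $\|\Phi'\|_1\to0$. Apply Lemma 4.4 to both $\Phi$ and $\Phi'$.

(b) Put $\lambda_n^\delta(t)=n^{-1}\sum_{i\le nt}w_\delta(X_{i-1}/a_n)=\Gamma_n(w,1,\delta a_n;t)$. Part (a) gives
$$\lim_{\delta\to0}\limsup_nP\big(|\lambda_n(t)-\lambda_n^\delta(t)|>\epsilon\big)=0.\tag{4.5}$$
By (B2), $\max_{k\le hn}E|X_k/a_n|^p\le Ch^{Hp}$ for large $n$. Hence $Z$ is stochastically continuous, and we take a measurable version. The same bound gives the shift property for $Z_n(t)$.

The function $w_\delta$ is bounded and Lipschitz. So as $h\to0$, the Riemann sums $h\sum_{l<t/h}w_\delta(Z_n(lh))$ approximate $\lambda_n^\delta(t)$ in $L^1$, uniformly for large $n$. The corresponding sums for $Z$ approximate $L^\delta(t)=\int_0^tw_\delta(Z(s))\,ds$. Therefore $Z_n$ and the $\lambda_n^\delta$ converge jointly in distribution to $Z$ and the $L^\delta$. By (4.5), $L^\delta(t)$ is Cauchy in probability, and $(Z_n,\lambda_n)$ converges to $(Z,L)$. The shift property passes through the same approximations to $\lambda_n$.

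For joint convergence with a fixed variable we use Eagleson's argument [13]. Let $\xi$ be bounded, and let $H_n$ be a bounded Lipschitz function of finitely many values of $Z_n$ and $\lambda_n$. The shift property gives
$$E[\xi H_n]=E\Big[H_n\frac1k\sum_{j<k}\xi_j\Big]+o(1)$$
for every $k$. By the ergodic theorem, $E[\xi H_n]-E\xi\,EH_n\to0$.

(c) Partition the line into intervals of length $b=\sqrt{a_n}$. Call $j\in[0,n)$ *late* if fewer than $\epsilon nb/a_n$ indices $i\in[j,n)$ have $X_i$ in the same interval as $X_j$. Each interval accounts for at most $\epsilon nb/a_n$ late indices. For $M\ge1$ and large $n$, at most $3Ma_n/b$ intervals meet $[-Ma_n,Ma_n]$. If $j$ is not late, then $\lambda_n(1)\circ T^j\ge\epsilon/(2\pi)$. Averaging over $j$ gives
$$P\big(\lambda_n(1)<\epsilon/(2\pi)\big)\le3M\epsilon+CM^{-p}.$$
Let $n\to\infty$, then $\epsilon\to0$, and then $M\to\infty$. ∎

The next lemma uses McLeish's product [18]. Martingales attached to different levels of $X_i$ are nearly orthogonal, and by stationarity each is equally correlated with the path. This forces that correlation to vanish.

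**Lemma 4.6.** *Let $b_n=o(a_n)$ and $r_n\to0$. Let $g$ be bounded and vanish outside $[-\varrho,\varrho]$. Let $\zeta$ be bounded and $\mathcal F_0$-measurable with $E(\zeta_1\mid\mathcal F_0)=0$, and put $z_i=r_ng(X_{i-1}/b_n)\zeta_i$. Suppose that*
$$\sum_{i\le n}E(z_i^2\mid\mathcal F_{i-1})=\Lambda\lambda_n(1)+o_p(1)$$
*for a random variable $\Lambda\ge0$. Then*
$$\Big(Z_n,\lambda_n,\sum_{i\le n}z_i\Big)\xrightarrow{st}\big(Z,L,(\Lambda L(1))^{1/2}\mathcal N\big).$$

*Proof.* Fix $\theta\in\mathbb R$, $R>1$, an integer $k\ge0$ and a bounded $\mathcal F_k$-measurable variable $\xi$. Put
$$\tilde z_i=z_i\,I\Big(i>k,\ \sum_{l<i}z_l^2\le R\Big),\qquad\mathcal E_n=\prod_{i\le n}(1+\mathrm i\theta\tilde z_i).$$
For large $n$ we have $\sum\tilde z_i^2\le R+1$. The partial products therefore form a uniformly bounded martingale, whose increments are at most $C|\tilde z_i|$.

Choose $m=m_n\to\infty$ with $m=o(n)$ and $b_n=o(a_m)$. Let $V^{(j)}=[\xi(\mathcal E_n-1)]\circ T^{jm}$, and fix $j<l$. The martingale in $V^{(l)}$ is zero up to time $lm+k$, and both shifts of $\xi$ are known at that time. Condition on $\mathcal F_{lm+k}$ and use the orthogonality of martingale increments. This gives
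$$\big|E[V^{(j)}\overline{V^{(l)}}]\big|\le C\,E\sum_t\big|\tilde z_{t-jm}\circ T^{jm}\big|\,\big|\tilde z_{t-lm}\circ T^{lm}\big|,$$
where terms with an index outside $[1,n]$ are zero. The sum is at most $R+1$. It vanishes unless some $X_{t-1}$ is within $\varrho b_n$ of both $X_{jm}$ and $X_{lm}$. Hence the right side is at most $CP(|X_{(l-j)m}|\le2\varrho b_n)$. This tends to zero, because $b_n=o(a_m)$ and $P(Z(1)=0)=0$.

Let $H_n$ be a bounded uniformly continuous function of finitely many values of $Z_n$ and $\lambda_n$. By stationarity, Lemma 4.5(b) and Cauchy–Schwarz, for each fixed $J$,
$$E[H_n\xi(\mathcal E_n-1)]=E\Big[H_n\frac1J\sum_{j<J}V^{(j)}\Big]+o(1)=O(J^{-1/2})+o(1).$$
So the left side tends to zero. Restoring the first $k$ factors changes $\mathcal E_n$ by $O(r_n)$, so from now on take $k=0$. By $L^1$ approximation, the conclusion holds for every bounded $\xi$. By tightness it extends to
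$$E[H_n(\mathcal E_n-1)]\to0\tag{4.6}$$
whenever $H_n$ is a bounded continuous function of $\Lambda$, another fixed variable, and finitely many values of $Z_n$ and $\lambda_n$.

Put $Q_n=\sum z_i^2$ and $V_n=\Lambda\lambda_n(1)$. The martingale $\sum(z_i^2-E(z_i^2\mid\mathcal F_{i-1}))$ has predictable variance $O_p(r_n^2)$, so $Q_n=V_n+o_p(1)$. On $\{Q_n\le R\}$,
$$\mathcal E_n=\exp\Big(\mathrm i\theta\sum z_i+\theta^2Q_n/2+O(r_n)\Big).$$
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,(R-1)/2]$ and zero beyond $R-1$. Apply (4.6) with $H_n\chi(V_n)e^{-\theta^2V_n/2}$ in place of $H_n$. We obtain
$$E\big[H_n\chi(V_n)\big(e^{\mathrm i\theta\sum z_i}-e^{-\theta^2V_n/2}\big)\big]\to0 .$$
Let $R\to\infty$ and use Lemma 4.5(b). ∎

**Proof of Theorem 2.1.** By Lemma 4.5, it suffices to prove
$$\Gamma_n(g,Y,b_n;t)-\Lambda(g,Y)\lambda_n(t)\to0\quad\text{in probability}.\tag{4.7}$$
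Case (a) is Lemma 4.5(a).

*Case (b).* Lemma 4.5(a) also gives
$$\lim_{b\to\infty}\limsup_nP\big(|\Gamma_n(w,1,b;t)-\lambda_n(t)|>\epsilon\big)=0.\tag{4.8}$$
For $b\ge1$ we have $w_b\in\mathcal G$ and $b^{-1}\le w_b/w\le b$. Since $L(1)>0$ and $a_n/n\to0$, (4.8) implies that $\sum_iw(X_i)=\infty$ a.s. By (4.4), the same holds from every starting point. So $\tau$ is conservative.

Hopf's ratio theorem [1, Section 2.2] now states that, for $\Phi\in L^1(\mu)$,
$$\Sigma_n\Phi/\Sigma_nw\to E_{w\mu}(\Phi/w\mid\mathcal I)\qquad\mu\text{-a.e.}\tag{4.9}$$
Here $\mathcal I$ is the $\tau$-invariant $\sigma$-field, and $w\mu$ is the probability measure $w\,d\mu$.

We need this limit at $x=0$. Let $\rho_n(x)$ be the ratio in (4.9) for $\Phi=gY_1$, and let $\rho_n'(x)$ be the ratio for $\Phi=w|Y_1|$. By (4.4), for $|x|\le1$,
$$\rho_n'(0)\le e^2\rho_n'(x),\qquad|\rho_n(x)-\rho_n(0)|\le C\big(\varpi_g(|x|)+|x|\big)\rho_n'(0).$$
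The first inequality and (4.9) show that $\sup_n\rho_n'(0)<\infty$ a.s. The second then shows that $\rho_n(0)$ converges a.s. Denote its limit by $\rho(g,Y)$. It is bilinear, and under (E) it equals $EY\int g$. Integrating the limit of the first inequality over $|x|\le1$ gives
$$E|\rho(g,Y)|\le C_g\,E|Y|.\tag{4.10}$$

Suppose that $g\ge0$ and $g(0)>0$. Choose an integrable $f\ge0$, positive near zero, such that $f(x+\cdot)\le g$ for all small $|x|$. The limit (4.9) for $\Phi=f$ is positive a.e. on $\{f>0\}$. Hence $\rho(g,1)>0$ a.s.

Put $q_b=1/\rho(w_b,1)\in[1/b,b]$. Almost surely,
$$\Gamma_n(w,1,1;t)/\Gamma_n(w,1,b;t)\to q_b .$$
Thus $q_b/q_{b'}=\lim_n\Gamma_n(w,1,b';1)/\Gamma_n(w,1,b;1)$. By (4.8) and Lemma 4.5(c), $\log q_b$ is Cauchy in probability as $b\to\infty$. So $q_b$ converges in probability to some $q\in(0,\infty)$, and $q=1$ under (E). A further use of (4.8) gives $\Gamma_n(w,1,1;t)=q\lambda_n(t)+o_p(1)$. This proves (4.7) with $\Lambda(g,Y)=q\rho(g,Y)$.

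*Case (c).* We may assume that $g\ge0$ and $Y=1$. Let $f(\cdot,\omega)$ be the density in (D). Let $\phi_h^+(y,\omega)$ and $\phi_h^-(y,\omega)$ be the supremum and the infimum of $f(z-y,\omega)$ over $|z|\le h$. By dominated convergence, $\int\phi_h^\pm d\mu\to1$ as $h\to0$. Put
$$p_i=E(g_{b_n}(X_i)\mid\mathcal F_{i-1})=\int g(z)\,f(b_nz-X_{i-1},T^{i-1}\omega)\,dz .$$
For $|x|\le h/2$ and large $n$, $p_i$ lies between the two numbers $(\int g)\,\phi_h^\pm\circ\tau^{i-1}(x,\omega)$. Apply (4.9) and (4.4), and let $h\to0$. We get
$$\sum_{i\le nt}p_i\Big/\sum_{i\le nt}w(X_{i-1})\to\int g\quad\text{a.s.}$$
By case (b), $(a_n/n)\sum_{i\le nt}p_i=\lambda_n(t)\int g+o_p(1)$.

The martingale $(a_n/n)\sum_{i\le nt}(g_{b_n}(X_i)-p_i)$ has predictable variance at most
$$\|g\|_\infty\,r_n^2\,(a_n/n)\sum_{i\le nt}p_i=O_p(r_n^2).$$
It therefore tends to zero in probability. Replacing $X_i$ by $X_{i-1}$ changes the normalized sum by $O(r_n^2)$. This proves (4.7). ∎

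**Proof of Theorem 2.2.** (i) The predictable variance of the sum is $\Gamma_n(g^2,v,b_n;1)$. For bounded $\zeta$, the result follows from (4.7) and Lemma 4.6.

In general, write $\zeta=\zeta'+\zeta''$, where
$$\zeta'=\zeta I(|\zeta|\le M)-E\big(\zeta I(|\zeta|\le M)\mid\mathcal F_{-1}\big).$$
As $M\to\infty$, the conditional variances $v'$ and $v''$ of the two parts satisfy $v'\to v$ and $v''\to0$ in $L^1$. Hence $\Lambda(g^2,v')\to\Lambda(g^2,v)$ and $\Lambda(g^2,v'')\to0$ in probability; in case (b) this uses (4.10). By (4.7) and Lenglart's inequality, the sum with marks $\zeta''$ is negligible as $n\to\infty$ and then $M\to\infty$.

(ii) Part (i) and the Cramér–Wold device give the finite-dimensional limits. For tightness we may assume that $g\ge0$. Put $\gamma_i=r_ng(X_{i-1}/b_n)$. Then $\gamma_i\le Cr_n$, and $r_n\sum\gamma_i=O_p(1)$ by Theorem 2.1.

Replace $\gamma_i$ by zero once $r_n\sum_{l\le i}\gamma_l>R$. This change is predictable, and it has small probability of occurring when $R$ is large. Let $\bar\alpha_n$ be the modified version of $r_n\alpha_n$. Now $\sum\gamma_i^2\le CR$ and $\sum\gamma_i^4\le CRr_n^2$. Rosenthal's inequality for martingales gives
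$$E|\bar\alpha_n(y)-\bar\alpha_n(x)|^4\le C_R\big((y-x)^2+r_n^2|y-x|\big).$$

Take a regular grid of mesh $\Delta_n\asymp r_n^{3/2}$. On the grid, the last bound is at most $C_R'(y-x)^2$. By [6, Theorem 12.2], the oscillation over the grid points of an interval of length $\delta$ exceeds $\epsilon$ with probability at most $C_R''\delta^2/\epsilon^4$. By monotonicity, points between grid points add at most $2\Delta_n\sum\gamma_i\le2R\Delta_n/r_n\to0$. So $r_n\alpha_n$ is asymptotically equicontinuous. ∎

**Proof of Corollary 2.1.** Suppose that $\max_i|\hat U_i-U_i|\le\epsilon r_n$. With the original weights $\gamma_i$, monotonicity gives
$$r_n|\hat\alpha_n(x)-\alpha_n(x)|\le r_n\sup_{|y-x|\le\epsilon r_n}|\alpha_n(y)-\alpha_n(x)|+\epsilon r_n\sum\gamma_i .$$
The first term is $o_p(1)$ uniformly in $x$, and the second is $\epsilon\,O_p(1)$. Hence $r_n\hat\alpha_n$ has the same limit as $r_n\alpha_n$. Jointly with it, $r_n^2\sum g^2(X_{i-1}/b_n)$ converges to $\Lambda(g^2,1)L(1)$, which is positive a.s. Take the ratio. ∎

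**Proof of Theorem 2.3.** Let $\psi$ be a bounded $\tau$-invariant function. We first show that it depends only on $x$ and $\mathcal F_0$. Let $\Phi$ be bounded and depend only on $x$ and $\mathcal F_k$, where $k\ge0$. Apply (4.9) to $\tau^{-1}$ and $w\Phi$. It shows that $E_{w\mu}(\Phi\mid\mathcal I)$ also depends only on $x$ and $\mathcal F_k$. This function equals its composition with $\tau^{-k}$, so it depends only on $x$ and $\mathcal F_0$. Such $\Phi$ are dense in $L^1(w\mu)$, which proves the claim.

Define
$$\Delta(z,\omega)=\int|\psi(x+z,\omega)-\psi(x,\omega)|\,w(x)\,dx .$$
This is continuous in $z$. Its zero set is the closed group of periods of $\psi(\cdot,\omega)$. Since $\psi(\cdot,T\omega)$ is a translate of $\psi(\cdot,\omega)$, this group is $T$-invariant and hence a.s. constant. If it is $\mathbb R$, then $\psi$ is a $T$-invariant function of $\omega$ alone, so it is constant.

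Otherwise the group is $h\mathbb Z$ for some $h\ge0$. Take $K$ and $c$ from the hypothesis. Then $\Delta_K(\omega)=\min_{z\in K}\Delta(z,\omega)>0$ a.s. For the coupled sequences $\omega$ and $\omega^*$, the first paragraph gives $\psi(\cdot,\omega^*)=\psi(\cdot,\omega)$. By invariance,
$$\psi(x,T^n\omega^*)=\psi(x+X_n-X_n^*,T^n\omega)\quad\text{for a.e. }x .$$
Let $\psi^{[k]}$ be the conditional expectation of $\psi$, under $w\mu$, given $x$ and $\eta_{-k},\dots,\eta_0$. It takes the same values at $T^n\omega$ and $T^n\omega^*$. Therefore
$$E\Delta(X_n-X_n^*,T^n\omega)\le2\|\psi-\psi^{[k]}\|_{L^1(w\mu)} .$$
It follows that, for every $\delta>0$,
$$c\le P(\Delta_K\le\delta)+2\delta^{-1}\|\psi-\psi^{[k]}\|_{L^1(w\mu)} .$$
Letting $k\to\infty$ and then $\delta\to0$ gives a contradiction. ∎

**Proof of Theorem 3.2.** Write $X_n=X'+\sum_{i=1}^n\bar c_{n-i}e_i$, where $X'$ depends only on the $e_i$ with $i\le0$. For $0\le i\le3n/4$ and large $n$, we have $\bar c_{n-i}\asymp\bar c_n$ and $|c_{n-i}|\le C\bar c_n/n$. Summation by parts shows that, for $J=(j,j+l]\subset[1,3n/4]$,
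$$E\Big|\sum_{i\in J}\bar c_{n-i}e_i-\bar c_{n-j}\sum_{i\in J}e_i\Big|\le C\bar c_nd_l\,l/n.\tag{4.11}$$

The characteristic function of the nondegenerate limit law has modulus below one in a punctured neighbourhood of zero. Fix a small $\theta>0$. It suffices to consider large $n$ and $u_0\le|u|\le(\log n)^A$, where $u_0$ is large. Let $M$ be the largest integer with $d_M\le\theta d_n/|u|$. Potter's bounds give $|u|\le n/M\le|u|^C$.

Starting at time 1, place $k=[n/(4M)]$ blocks of length $M$, with a gap of length $m=[\sqrt n]$ before, between and after them. They all fit inside $[1,3n/4]$. By (4.11), deleting the gaps changes $E\exp(\mathrm iuX_n/a_n)$ by at most $C(k+1)|u|d_m/d_n$.

Again by (4.11), the characteristic function of a block at $u/a_n$ is within $C\theta M/n$ of that of $(e_1+\dots+e_M)/d_M$ at a point of modulus in $[\theta/C,C\theta]$. For small fixed $\theta$ and large $u_0$ and $n$, its modulus is therefore at most $1-c$, for some $c>0$.

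Apply the strong mixing covariance inequality across the $k+1$ gaps. We obtain
$$|E\exp(\mathrm iuX_n/a_n)|\le(1-c)^k+16(k+1)\alpha_{\rm mix}(m)+C(k+1)|u|\,d_m/d_n\le Ce^{-c'|u|}+Cn^{-c'}$$
for some $c'>0$. This implies (3.1) for all $\kappa$ and $A$. ∎
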